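\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Constants for discrete negative moments]{Lower bounds towards the
Hughes--Keating--O'Connell conjecture for negative moments of $\zeta'(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Riemann hypothesis and that the zeros of the zeta function are simple.
For every real $0<k\le1$ we show that $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2k}$
is asymptotically at least $1/(1+k)$ times the value conjectured by Hughes,
Keating and O'Connell. For the sum of $1/|\zeta'(\rho)|$ we obtain more than
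$72\%$ of the conjectured value. We also give an explicit constant for every
real $k>0$. The main step is a trace inequality which bounds the discrete moment
from below by a continuous moment of Levinson's function.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sums
\[
J_{-k}(T)=\sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|^{2k}},\qquad k>0,
\]
over the non-trivial zeros $\rho=\frac12+i\gamma$ of the Riemann zeta function.
The case $k=1/2$ enters the study of $\sum_{n\le x}\mu(n)$ through the explicit
formula. We assume throughout the Riemann hypothesis (RH) and that the zeros are
simple. (A multiple zero would make the sum infinite.)

The order of magnitude predicted by Gonek \cite{G} and Hejhal \cite{H} is
$T(\log T)^{(k-1)^2}$. For $k<3/2$, Hughes, Keating and O'Connell \cite{HKO}
conjectured the asymptotic formula
\begin{equation}\label{hko}
J_{-k}(T)\sim h(k)\,a_k\frac T{2\pi}(\log T)^{(k-1)^2},
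\qquad h(k)=\frac{G(2-k)^2}{G(3-2k)}.
\end{equation}
Here $G$ is the Barnes function and, writing $\zeta(s)^z=\sum\tau_z(n)n^{-s}$,
\[
a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\ge0}\frac{\tau_{-k}(p^j)^2}{p^j}.
\]

The lower bound $J_{-k}(T)\gg_k T(\log T)^{(k-1)^2}$ is due to Gonek \cite{G}
for $k=1$, to Heap, Li and J.~Zhao \cite{HLZ} for rational $k$, and to Gao and
L.~Zhao \cite{GZ} for real $k$. As recorded in \cite{HLZ}, Milinovich, Ng and
Soundararajan also proved it for $k=1/2$. The constants in \cite{HLZ,GZ} are
unspecified, and in \cite{HLZ} they depend on the height of $k$. To our
knowledge a comparison with \eqref{hko} has been made only at $k=1$, where
Milinovich and Ng \cite{MN} proved that
\begin{equation}\label{mn}
J_{-1}(T)\ge\Big(\frac3{2\pi^3}+o(1)\Big)T.
\end{equation}
This is half of \eqref{hko}. See \cite{PC1,PC2} for recent analogues of
\eqref{mn}, again for second moments. We obtain at least half of the conjecture
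on the whole range $0<k\le1$, with a proportion that tends to $1$ as $k\to0$.

\begin{thm}\label{main}
Assume RH and that the zeros are simple. For each fixed real $0<k\le1$,
\[
J_{-k}(T)\ge\Big(\frac1{1+k}+o(1)\Big)\,h(k)\,a_k\frac T{2\pi}(\log T)^{(k-1)^2}.
\]
When $k=1/2$ the proportion $1/(1+k)$ can be replaced by $0.721$.
\end{thm}

For larger $k$ we prove the following.

\begin{thm}\label{all}
Assume RH and that the zeros are simple. For each fixed real $k>0$,
\[
J_{-k}(T)\ge\Big(\frac{e^{-6}}{\Gamma(k^2+2)}+o(1)\Big)\,
a_k\frac T{2\pi}(\log T)^{(k-1)^2}.
\]
\end{thm}

We now describe the proof. Put $L=\log T$ and
\[
\mc J_k=\frac{2\pi}TL^{2k-1}J_{-k}(T),\qquad
\kappa(k)=\liminf_{T\to\infty}\frac{\mc J_k}{a_kL^{k^2}},
\]
so that \eqref{hko} predicts $\kappa(k)=h(k)$. The arguments of \cite{HLZ,GZ}
use H\"older's inequality together with an upper bound for a twisted second
moment of $\zeta'(\rho)$, and this forces the Dirichlet polynomials to be short.
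We pass instead from the sum to an integral, where polynomials of length
$T^{1-\epsilon}$ are available. Below, $\langle\,\cdot\,\rangle$ is a smoothed
average over $0\le t\le T$, defined in \eqref{average}.

\begin{prop}\label{transfer}
Fix $0<k\le1$ and $0<c<2$, and let $V(s)=\zeta(s)+\frac cL\zeta'(s)$. Then
\[
\mc J_k\ge(1+o(1))\big(c(2-c)\big)^k
\big\langle|V(\tfrac12+it)|^{-2k}\big\rangle+o(1).
\]
\end{prop}

The function $V$ is of the type used by Levinson \cite{Lev}. Under our
hypotheses it does not vanish on or to the right of the critical line at the
relevant heights, so $V^{-k}$ is holomorphic there. We can therefore use the
method of Conrey and Ghosh \cite{CG}, which Gonek \cite{G} applied to negative
moments of $\zeta(s)$. Write
\[
d\nu(u)=\frac{u^{k^2-1}}{\Gamma(k^2)}\,du,\qquad (x)_j=x(x+1)\cdots(x+j-1).
\]

\begin{prop}\label{square}
Fix $k,m>0$, $0<c\le2$ and $b\ge0$. If $b=0$, suppose that $m=k$. Let
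\begin{equation}\label{FE}
F(s)=\zeta(s)^{-k}\Big(1+\frac cL\frac{\zeta'}\zeta(s)\Big)^{-m},\qquad
E(u)=\sum_{j\ge0}\frac{(m)_j}{(k^2)_j}\frac{(-cku)^j}{j!}.
\end{equation}
Then
\[
\big\langle|F(\tfrac12+\tfrac bL+it)|^2\big\rangle
\ge(1+o(1))\,a_kL^{k^2}\int_0^1e^{-2bu}E(u)^2\,d\nu(u).
\]
\end{prop}

Taking $m=k$ and $b=0$, we deduce that for $0<k\le1$ and $0<c<2$,
\begin{equation}\label{first}
\kappa(k)\ge\big(c(2-c)\big)^k\int_0^1E(u)^2\,d\nu(u).
\end{equation}
This will give Theorem \ref{main} for $k\le7/8$. It is slightly too weak near
$k=1$, and there we use a second bound.

\begin{prop}\label{cuts}
For $0<k<1$,
\[
\kappa(k)\ge\frac{(1+k^2)\,\Gamma(k)^2\,(k/2)^{2-2k}}
{\Gamma(1+k^2)\big((1+k)^2-2k^2(1-5^{k-1})\big)}.
\]
\end{prop}

The right hand side tends to $1/2$ as $k\to1$. The proof is a fractional version
of the argument in \cite{MN}, with branch cuts of $\zeta^{-k}$ in place of the
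poles of $1/\zeta$.

\begin{rems}
${}$

$\bullet$ The constant in Proposition \ref{transfer} is the natural one. If
$\zeta(s)$ is replaced by $1-T^{1/2-s}$, whose zeros are equally spaced with the
same density, and $c=1$, then $V=1$ and both sides tend to $1$.

$\bullet$ We do not prove the lower bound with the full constant $h(k)$, and at
$k=1$ we do not improve \eqref{mn}. There is a heuristic reason to expect this
to be hard. The alternative circular unitary ensemble of Tao (see \cite{RV}, and
\cite{LR} for a related construction) is a model for the Alternative Hypothesis
which is consistent with the known correlations of the zeros. Its characteristic
polynomial $P$ has as roots $N$ of the $2N$th roots of unity, and
$Q=(z^{2N}-1)/P$ has the same law as $P$. Since $\mathbb E|P(z)|^2=N+1$ for
$|z|=1$,
\[
\mathbb E\sum_{P(z)=0}\frac1{|P'(z)|^2}
=\frac1{4N^2}\,\mathbb E\sum_{z^{2N}=1}|Q(z)|^2=\frac{N+1}{2N}\to\frac12h(1).
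\]
So the proportion in Theorem \ref{main} is exact for this model at $k=1$.
\end{rems}

Sections \ref{sec1}, \ref{sec2} and \ref{sec3} contain the proofs of the three
propositions. In Section \ref{sec4} we compare the resulting constants with
$h(k)$, and in Section \ref{sec5} we prove Theorem \ref{all}. Throughout,
$0<\theta<1$ is fixed, $X=T^\theta$, and $T$ is large. Implied constants may
depend on all fixed parameters.

\section{Proof of Proposition \ref{transfer}}\label{sec1}

We begin by defining the average. By \cite[Theorem 14.16]{T} and the functional
equation, every interval $[y,y+1]$ with $y$ large contains a height $t$ with
\begin{equation}\label{good}
\zeta(\sigma+it)^{-1}\ll_\epsilon t^\epsilon\qquad(\sigma\ge-1).
\end{equation}
Call such heights good, and choose good heights $T_1=T/L+O(1)$ and
$T_2=T-T/L+O(1)$. With $U=T/L^3$, let
\[
W(s)=\frac1{U\sqrt\pi}\int_{2T/L}^{T-2T/L}e^{(s-1/2-iu)^2/U^2}du,
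\qquad w(t)=W(\tfrac12+it),
\]
and set
\begin{equation}\label{average}
\langle f\rangle=\frac1T\int_{T_1}^{T_2}f(t)w(t)\,dt.
\end{equation}
The function $W$ is entire and $0<w<1$. Uniformly for $-1\le\sigma\le2$,
\begin{equation}\label{W}
|W(\sigma+it)|\le(1+o(1))w(t),\qquad
w(T_1)+w(T_2)+\int_{\mathbb R\setminus[T_1,T_2]}w(t)\,dt\ll e^{-L^4/2}.
\end{equation}

The Hadamard product and Stirling's formula give, for $-1\le\sigma\le3$,
$t\ge1$ and $\zeta(s)\ne0$,
\begin{equation}\label{hadamard}
\Re\frac{\zeta'}\zeta(s)=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}
-\frac12\log\frac t{2\pi}+O\Big(\frac1t\Big).
\end{equation}
Since $\log2\pi>1$, it follows for $T_1\le t\le T_2$ and $c>0$ that
\begin{equation}\label{positive}
\Re\Big(1+\frac cL\frac{\zeta'}\zeta(s)\Big)\ge1-\frac c2
+\frac c{2L}\Big(1+\sum_\rho\frac{2\sigma-1}{|s-\rho|^2}\Big).
\end{equation}
Also $V(\rho)=c\zeta'(\rho)/L\ne0$. Hence, for $0<c\le2$, the function $V$ has
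no zeros with $\frac12\le\sigma\le3$ and $T_1\le t\le T_2$.

\subsection{A quadrature formula}
Let $H=\lfloor\theta TL/2\pi\rfloor$, and let $\mc P$ be the space of functions
\[
q(t)=\sum_{0\le j<H}c_je^{2\pi ijt/T},\qquad\text{with}\qquad
\|q\|^2=\int_0^T|q(t)|^2dt.
\]
Its dimension is a little less than the number of zeros up to height $T$. The
next lemma is an analogue of Szeg\H o quadrature on the circle (see \cite{JNT}).

\begin{lem}\label{quad}
Let $0<c<2$. Uniformly for $q\in\mc P$,
\[
\frac{c(2-c)}{2\pi L}\int_{T_1}^{T_2}\frac{|q(t)|^2w(t)}{|V(\frac12+it)|^2}\,dt
\le\sum_{0<\gamma\le T}\frac{|q(\gamma)|^2}{|\zeta'(\rho)|^2}
+O\Big(\frac XT\|q\|^2\Big).
\]
\end{lem}

\begin{proof}
Define an entire function $g$ by $g(\frac12+iz)=q(z)\ol{q(\bar z)}$. As
$e^{2\pi H/T}\le X$, Parseval's identity and the Cauchy--Schwarz inequality give
\[
\int_0^T|g(\sigma+it)|\,dt\le X\|q\|^2,\qquad |g(\sigma+it)|\le XL\|q\|^2
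\qquad(\tfrac12\le\sigma\le\tfrac32).
\]
Let $\Psi(s)=1/(\zeta(1-s)V(s))$. In the rectangle
$\frac12\le\sigma\le\frac32$, $T_1\le t\le T_2$, its only singularities are
simple poles at the zeros $\rho$. The residues are
\[
-\frac1{\zeta'(1-\rho)V(\rho)}=-\frac L{c|\zeta'(\rho)|^2}.
\]
Integrate $\Psi gW$ around the rectangle, with small semicircular indentations
that leave the poles outside. On the right edge $\Psi\ll L/T$, by the functional
equation. On the horizontal edges $\Psi\ll T^\epsilon$ by \eqref{good} and
\eqref{positive}, so these edges are negligible by \eqref{W}. Shrinking the
indentations gives
\[
\mathrm{p.v.}\!\int_{T_1}^{T_2}\Psi(\tfrac12+it)|q(t)|^2w(t)\,dt
-\frac{\pi L}c\sum_{T_1<\gamma<T_2}\frac{|q(\gamma)|^2w(\gamma)}{|\zeta'(\rho)|^2}
\ll\frac{LX}T\|q\|^2.
\]
On the critical line $\zeta(1-s)=\ol{\zeta(s)}$. So \eqref{positive} shows that,
away from the zeros,
\[
\Re\Psi=\Re\frac1{|\zeta|^2\big(1+\frac cL\frac{\zeta'}\zeta\big)}
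=\frac{\Re\big(1+\frac cL\frac{\zeta'}\zeta\big)}{|V|^2}\ge\frac{1-c/2}{|V|^2}.
\]
Take real parts, multiply by $c/(\pi L)$, and use $w(\gamma)\le1$.
\end{proof}

\subsection{A trace inequality}
Because Lemma \ref{quad} holds for every $q\in\mc P$, we can pass from the
exponent $2$ to the exponent $2k$. The two steps of the following proof are
cases of trace inequalities of Berezin \cite{B} and Rotfel'd \cite{R}.

\begin{lem}\label{trace}
Let $\omega\ge0$ be integrable on $[0,T]$ and let $\delta\ge0$. Let $t_r$ be
finitely many real points with weights $m_r\ge0$. Suppose that
\[
\int_0^T|q(t)|^2\omega(t)\,dt\le\sum_rm_r|q(t_r)|^2+\delta\|q\|^2
\qquad(q\in\mc P).
\]
Then for $0<k\le1$,
\[
\frac HT\int_0^T\omega(t)^k\,dt\le\Big(\frac HT\Big)^k\sum_rm_r^k+H\delta^k.
\]
\end{lem}

\begin{proof}
Choose an orthonormal basis $q_1,\dots,q_H$ of $\mc P$ which diagonalises the
Hermitian form $\sum_rm_r|q(t_r)|^2$, with eigenvalues $\lambda_j\ge0$. The sum
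$\sum_j|q_j(t)|^2$ is the same for every orthonormal basis, so it equals $H/T$.
By Jensen's inequality for the probability measures $|q_j(t)|^2dt$,
\[
\frac HT\int_0^T\omega^k\,dt=\sum_j\int_0^T|q_j|^2\omega^k\,dt
\le\sum_j(\lambda_j+\delta)^k\le\sum_j\lambda_j^k+H\delta^k.
\]
Now keep only those $j$ with $\lambda_j>0$, and put
$p_{rj}=m_r|q_j(t_r)|^2/\lambda_j$. The vectors
$\big(\sqrt{m_r/\lambda_j}\,q_j(t_r)\big)_r$ are orthonormal. Hence
$\sum_rp_{rj}=1$, and $\sum_jp_{rj}\le1$ by Bessel's inequality. H\"older's
inequality gives
\[
\sum_j\lambda_j^k=\sum_r\sum_jp_{rj}\lambda_j^k
\le\sum_r\Big(\sum_jp_{rj}\lambda_j\Big)^k\le\sum_r\Big(\frac HTm_r\Big)^k.
\qedhere
\]
\end{proof}

By Lemma \ref{quad} we may take the $t_r$ to be the ordinates in $(0,T]$, with
weights $|\zeta'(\rho)|^{-2}$ and $\delta\ll X/T$, and
\[
\omega(t)=\frac{c(2-c)}{2\pi L}\frac{w(t)}{|V(\frac12+it)|^2}
\mathbf 1_{[T_1,T_2]}(t).
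\]
Since $w^k\ge w$, we obtain
\[
J_{-k}(T)\ge T\Big(\frac HT\Big)^{1-k}\Big(\frac{c(2-c)}{2\pi L}\Big)^k
\big\langle|V(\tfrac12+it)|^{-2k}\big\rangle-O\big(TL(X/T)^k\big).
\]
Here $H/T\sim\theta L/2\pi$, and $\theta<1$ is arbitrary. This proves
Proposition \ref{transfer}.

\section{Proof of Proposition \ref{square}}\label{sec2}

Write $\tau(n)=\tau_{-k}(n)$ and $u_n=(\log n)/L$. For a continuous real
function $\phi$ on $[0,1]$, let
\begin{equation}\label{poly}
A(s)=\sum_{n\le X}\frac{\tau(n)\phi(u_n)}{n^s}.
\end{equation}

\subsection{Computing the diagonal}

\begin{lem}\label{diag}
Let $D(s)=\sum f(n)n^{-s}$, where $\sum|f(n)|n^{-2}\ll1$. Then
\[
\frac1i\int_{2+iT_1}^{2+iT_2}D(s)A(1-s)W(s)\,ds
=\Big(T-\frac{4T}L\Big)\sum_{n\le X}\frac{f(n)\tau(n)\phi(u_n)}n+O(1).
\]
\end{lem}

\begin{proof}
By \eqref{W} we may extend the integral to the whole line. We then integrate
term by term, using
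\[
\frac1i\int_{2-i\infty}^{2+i\infty}x^{s-1/2}W(s)\,ds
=e^{-(U\log x)^2/4}\int_{2T/L}^{T-2T/L}x^{iu}\,du.
\]
If $n\le X$ and $n'\ne n$, then $U|\log(n/n')|\ge U/2X\ge T^{(1-\theta)/2}$.
So the off-diagonal terms contribute $O(1)$.
\end{proof}

Let $\Lambda^{*j}$ be the $j$-fold Dirichlet convolution of the von Mangoldt
function. For a continuous function $\Phi$ on $[0,1]^2$, put
\[
S_j(\Phi)=\frac1{L^{k^2+j}}\sum_{nr\le X}
\frac{\tau(n)\tau(nr)\Lambda^{*j}(r)}{nr}\Phi(u_n,u_{nr}).
\]

\begin{lem}\label{arith}
We have $S_j(\Phi)\ll4^{-j}\max|\Phi|$, uniformly in $j\ge0$ and $\Phi$. For
fixed $j$ and $\Phi$, as $T\to\infty$,
\[
S_j(\Phi)\to a_k(-k)^j\int\Phi(u,u+v_1+\dots+v_j)\,d\nu(u)\,dv_1\cdots dv_j,
\]
where the integral is over non-negative variables with sum at most $\theta$.
\end{lem}

\begin{proof}
The Euler product shows that $\sum\tau(n)^2n^{-1-\delta}\sim a_k\delta^{-k^2}$
as $\delta\to0^+$. The same holds for $\tau_k$ with another constant. By
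Karamata's Tauberian theorem,
\begin{equation}\label{karamata}
\sum_{n\le x}\frac{\tau(n)^2}n\sim\frac{a_k(\log x)^{k^2}}{\Gamma(k^2+1)},
\qquad\sum_{n\le x}\frac{\tau_k(n)^2}n\ll(\log x)^{k^2}.
\end{equation}
Let $K=\max(k,1)$. Checking on prime powers, we have $|\tau(n)|\le\tau_k(n)$ and
$\tau_k(nr)\le\tau_k(n)\tau_K(r)$. Rankin's trick with $\delta=5K/L$ gives
\[
S_j(\Phi)\ll\max|\Phi|\,X^\delta
\Big(\frac1L\sum_r\frac{\Lambda(r)\tau_K(r)}{r^{1+\delta}}\Big)^j.
\]
The sum over $r$ is $K/\delta+O(1)\le L/4$, which proves the first claim.

For the second, write
$\Lambda^{*j}(r)=\sum_{r_1\cdots r_j=r}\Lambda(r_1)\cdots\Lambda(r_j)$. Consider
the terms in which some $r_i$ is a higher power of a prime, or two of the $r_i$
are the same prime, or some prime $r_i$ divides $n$. In each case the
corresponding sum over prime powers converges, so by the same inequalities these
terms contribute $O(1/L)$. In all other terms $\tau(nr)=(-k)^j\tau(n)$. After
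making this substitution we may restore the omitted terms, again at a cost of
$O(1/L)$. By \eqref{karamata} and Mertens' theorem, the measures
\[
\frac1{L^{k^2}}\sum_{n\le T}\frac{\tau(n)^2}n\delta_{u_n}
\qquad\text{and}\qquad\frac1L\sum_{r\le T}\frac{\Lambda(r)}r\delta_{u_r}
\]
converge weakly on $[0,1]$ to $a_k\nu$ and to Lebesgue measure. Their products
converge as well, and the boundary of the region of integration is null for the
limit. The claim follows.
\end{proof}

If $\Phi(u,u')=\psi(u')$, the beta integral turns the limit into
\begin{equation}\label{beta}
a_k\int_0^\theta\psi(u)\frac{(-ku)^j}{(k^2)_j}\,d\nu(u).
\end{equation}

\subsection{Bounding the mean square}
Let $\alpha=b/L$. We define $F$ near $\sigma=2$ by the absolutely convergent
expansion
\[
F(s)=\sum_{j\ge0}\frac{(m)_j}{j!}\Big(\frac cL\Big)^j
\sum_{n,r}\frac{\tau(n)\Lambda^{*j}(r)}{(nr)^s}.
\]
Then $F(s+\alpha)$ continues holomorphically to $\frac12\le\sigma\le2$,
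$T_1\le t\le T_2$. For $b>0$ this follows from RH and \eqref{positive}, and for
$b=0$ it holds because $F=V^{-k}$. On the horizontal edges
$F(s+\alpha)\ll T^\epsilon$, by \eqref{good} and \eqref{positive}.

Take $\phi(u)=e^{-bu}E(u)$ in \eqref{poly}. We move the line of integration to
$\sigma=2$ and apply Lemma \ref{diag}. With $\Phi(u,u')=e^{-bu'}\phi(u')$, this
gives
\[
\big\langle F(\tfrac12+\alpha+it)\ol{A(\tfrac12+it)}\big\rangle
=(1+o(1))L^{k^2}\sum_{j\ge0}\frac{(m)_j}{j!}c^jS_j(\Phi)+o(1).
\]
As $c\le2$, Lemma \ref{arith} allows us to take the limit term by term. By
\eqref{beta} the right hand side is asymptotic to
$a_kL^{k^2}\int_0^\theta\phi^2\,d\nu$. Lemma \ref{diag} with $D=A$ and Lemma
\ref{arith} with $j=0$ give the same asymptotic for
$\langle|A(\frac12+it)|^2\rangle$. Proposition \ref{square} follows from the
Cauchy--Schwarz inequality on letting $\theta\to1$.

\section{Proof of Proposition \ref{cuts}}\label{sec3}

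Let $0<k<1$ and take $\phi=1$ in \eqref{poly}. By Lemma \ref{diag} and
\eqref{karamata},
\begin{equation}\label{I}
I:=\frac1{2\pi i}\int_{2+iT_1}^{2+iT_2}\zeta(s)^{-k}A(1-s)W(s)\,ds
\sim\frac T{2\pi}\frac{a_k(\theta L)^{k^2}}{\Gamma(k^2+1)}.
\end{equation}

\subsection{Moving the contour}
Remove from the rectangle $-\frac12\le\sigma\le2$, $T_1\le t\le T_2$ the
horizontal segments $[\rho-1,\rho]$. The remaining region is simply connected
and free of zeros, so $\zeta^{-k}$ continues to it. The values on the two sides
of a cut differ by the factor $e^{\pm2\pi ik}$. The jump therefore has modulus
$2\sin(\pi k)|\zeta|^{-k}$.

Small circles about the zeros contribute nothing in the limit, since $k<1$. The
left edge contributes $O(T(L/T)^k)$ by the functional equation, and the top and
bottom edges are negligible. Using \eqref{W} and $A(1-\rho+y)=\ol{A(\rho+y)}$,
we find that
\[
|I|\le(1+o(1))\frac{\sin\pi k}\pi\sum_{T_1<\gamma<T_2}
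\int_0^1\frac{|A(\rho+y)|}{|\zeta(\rho-y)|^k}\,dy+o(T).
\]
In \eqref{hadamard} with $s=\rho-y$, all the terms of the sum have the same
sign. Keeping only the term of $\rho$ itself gives
\[
\frac d{dy}\log|\zeta(\rho-y)|\ge\frac1y+\frac{\theta L}2\qquad(0<y\le1).
\]
Hence $|\zeta(\rho-y)|\ge y|\zeta'(\rho)|e^{\theta Ly/2}$.

Put $\beta=k\theta/2$ and $d\eta(v)=\pi^{-1}\sin(\pi k)v^{-k}e^{-\beta v}dv$.
By the reflection formula,
\begin{equation}\label{eta}
\int_0^\infty e^{-rv}\,d\eta(v)=\frac{(\beta+r)^{k-1}}{\Gamma(k)}\qquad(r\ge0).
\end{equation}
We substitute $y=v/L$ and apply the Cauchy--Schwarz inequality in $\rho$ and
$v$ together. The term $o(T)$ is $o(|I|)$, so
\begin{equation}\label{CS}
|I|^2\le(1+o(1))L^{2k-2}\frac{\beta^{k-1}}{\Gamma(k)}J_{-k}(T)
\int_0^\infty\sum_{0<\gamma\le T}\Big|A\Big(\rho+\frac vL\Big)\Big|^2d\eta(v).
\end{equation}

\subsection{Computing the sum over zeros}
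We use the mean value theorem of Bui, Florea and Milinovich
\cite[Theorem 3.1]{BFM}. It states that on RH, for $x\ge2$ and any complex
numbers $c_n$,
\begin{multline*}
\sum_{0<\gamma\le T}\Big|\sum_{n\le x}\frac{c_n}{n^\rho}\Big|^2
=N(T)\sum_{n\le x}\frac{|c_n|^2}n
-\frac T\pi\Re\sum_{nr\le x}\frac{\ol{c_{nr}}\,c_n\Lambda(r)}{nr}\\
+O\Big(x\log^2(xT)\sum_{n\le x}\frac{|c_n|^2}n\Big),
\end{multline*}
where $N(T)\sim TL/2\pi$ counts the zeros. Define a positive measure $\lambda$
on $[0,2]$ by
\[
\int f\,d\lambda=\int_0^1f(2u)\,d\nu(u)+2k\int_0^1\!\int_u^1f(u+u')\,du'\,d\nu(u).
\]
Take $x=X$ and $c_n=\tau(n)e^{-vu_n}$, and apply Lemma \ref{arith} with
$j=0,1$. The sum over zeros in \eqref{CS} is $O(TL^{k^2+1})$ uniformly for
$v\ge0$. For fixed $v$, on enlarging $\theta$ to $1$ in the limiting integrals,
it is at most
\[
(1+o(1))\frac T{2\pi}a_kL^{k^2+1}\int e^{-rv}\,d\lambda(r).
\]
By dominated convergence, \eqref{I}, \eqref{eta} and \eqref{CS} now give
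\begin{equation}\label{second}
\kappa(k)\ge\frac{\theta^{2k^2}\Gamma(k)^2\beta^{2-2k}}{\Gamma(k^2+1)^2}
\Big(\int(1+r/\beta)^{k-1}\,d\lambda(r)\Big)^{-1}.
\end{equation}
Since $\beta\le1/2$, convexity shows that for $0\le r\le2$,
\[
(1+r/\beta)^{k-1}\le(1+2r)^{k-1}\le1-\tfrac r2(1-5^{k-1}).
\]
From $\Gamma(k^2+1)\int_0^1u^j\,d\nu=k^2/(k^2+j)$ we compute
\[
\Gamma(k^2+1)\int d\lambda=\frac{(1+k)^2}{1+k^2}
\]
and
\[
\Gamma(k^2+1)\int r\,d\lambda(r)
=\frac{2k}{1+k^2}\Big(k+\frac{2k^2+1}{k^2+2}\Big)\ge\frac{4k^2}{1+k^2}.
\]
The last step uses $2k^2+1-k(k^2+2)=(1-k)(1-k+k^2)\ge0$. Inserting these in
\eqref{second} and letting $\theta\to1$ proves Proposition \ref{cuts}.

\section{Proof of Theorem \ref{main}}\label{sec4}

The case $k=1$ is \eqref{mn}, as $h(1)=1$ and $a_1=6/\pi^2$. For $0<k<1$ we
show that
\[
\Delta(k):=\log\frac{(1+k)\kappa(k)}{h(k)}>0.
\]

\subsection{The gamma and Barnes functions}
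Let $\gamma_0=0.57721\ldots$ be Euler's constant and put $x=1-k$. For $j\ge3$
and $0\le k\le1$, the Weierstrass product for $G$ gives
\[
\frac{d^j}{dk^j}\log h(k)
=(j-1)!\sum_{n\ge1}n\Big(\frac1{(n/2+x)^j}-\frac2{(n+x)^j}\Big).
\]
This is positive, because $(n+x)/(n/2+x)\ge4/3$. Now $\log h$ has a zero at
$0$ and a double zero at $1$, so $(\log h(k))/(k(1-k)^2)$ is its divided
difference at $0,1,1,k$. This quotient is therefore positive, increasing and
convex. Its values at $0$ and $1$ are
$2\frac{\Gamma'}\Gamma(2)=2(1-\gamma_0)$ and $-(\log G)''(1)=1+\gamma_0$. Hence
\begin{equation}\label{hbound}
0\le\log h(k)\le k(1-k)^2(0.8456+0.7317k).
\end{equation}
Similarly $\log\Gamma(1+y)$ has negative third derivative, so its divided
difference at $0,1,y$ decreases on $[0,1]$ to the value $1-\gamma_0$. Thus
\begin{equation}\label{gbound}
-\log\Gamma(1+k^2)\ge0.4227\,k^2(1-k^2).
\end{equation}

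\subsection{The range $0<k\le7/8$}
Take $c=2/3$ in \eqref{first}. The series for $E(u)$ alternates. The ratio of
the moduli of its terms of index $j+1$ and $j$ is
\[
\frac{k^2+jk}{k^2+j}\cdot\frac{2u}{3(j+1)}\le\frac{2u}{3(j+1)}.
\]
The term of index $2$ is at least $2ku^2/9$. So for $0\le u\le1$ we have
$E(u)\ge1-\frac23u+\frac{2k}9u^2(1-\frac29u)$, and
\[
E(u)^2\ge(1-\tfrac23u)^2+\tfrac{4k}9u^2(1-\tfrac29u)(1-\tfrac23u).
\]
The function $(1-\frac29u)(1-\frac23u)$ is convex and decreasing on $[0,1]$.
The mean of $u$ with respect to $u^2d\nu$ on $[0,1]$ is
$(k^2+2)/(k^2+3)\le3/4$. By Jensen's inequality the mean of that function is at
least $5/12$. It follows that
\begin{equation}\label{M}
\kappa(k)\ge\frac{(8/9)^kM}{\Gamma(1+k^2)},\qquad
M=1-\frac{4k^2}{3(1+k^2)}+\Big(\frac49+\frac{5k}{27}\Big)\frac{k^2}{2+k^2}.
\end{equation}
At $k=1/2$ we have $M>0.793$, $(8/9)^{1/2}>0.9428$ and $\Gamma(5/4)<0.9065$.
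So $\kappa(1/2)>0.8247$. Since $h(1/2)=G(3/2)^2<1.1433$, this gives
$\kappa(1/2)>0.721\,h(1/2)$.

For general $k$, the inequality $(1+y)/(2+y)\ge\frac12+\frac y6$ on $[0,1]$
gives
\[
(1+k^2)M\ge1+k^2B,\qquad B=-\frac19+\frac{5k}{54}+\frac{2k^2}{27}.
\]
As $|B|\le1/9$, and $\log(1+y)\ge y-y^2$ for $y\ge-1/2$,
\[
\log\big((1+k^2)M\big)\ge k^2\Big(-\frac19+\frac{5k}{54}+\frac{5k^2}{81}\Big).
\]
Also $\log y\ge2(y-1)/(y+1)$ for $y\ge1$, so
\[
\log\frac{1+k}{1+k^2}\ge\frac{2k(1-k)}{2+k+k^2}
\ge k(1-k)\Big(1-\frac k2-\frac{k^2}4\Big).
\]
We combine these two bounds with \eqref{hbound}, \eqref{gbound}, \eqref{M} and
$\log(9/8)<0.1178$. The result is
\[
\Delta(k)/k\ge p(k):=0.036-0.23k+0.96k^2-0.843k^3.
\]
On $[0,\frac12]$ we have $p(k)\ge0.036-0.23k+0.53k^2$, and this quadratic has
negative discriminant. On $[\frac12,\frac78]$ the function $p$ is concave, with
$p(\frac12)>0.05$ and $p(\frac78)>0.004$. Hence $\Delta(k)>0$.

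\subsection{The range $7/8\le k<1$}
Here $0<x\le1/8$. By Proposition \ref{cuts}, $\Delta(k)$ is at least the sum of
the left hand sides of the following inequalities:
\begin{align*}
\log\frac{1+k^2}{1+k}&\ge-\frac{kx}{1+k^2}\ge-0.5x,\\
2\log\Gamma(k)&\ge2\gamma_0x\ge1.154x,\\
2x\log(k/2)&\ge2x\log(7/16)\ge-1.654x,\\
-\log\Gamma(1+k^2)&\ge0.4227\,k^2(1+k)x\ge0.606x,\\
-\log\Big(1-\frac{2k^2(1-5^{-x})}{(1+k)^2}\Big)
&\ge2\Big(\frac7{15}\Big)^2\cdot8(1-5^{-1/8})x\ge0.634x,\\
-\log h(k)&\ge-1.5773\,kx^2\ge-0.173x.
\end{align*}
The second uses the convexity of $\log\Gamma$, and the fifth uses the concavity
of $1-5^{-x}$. The fourth and sixth come from \eqref{gbound} and
\eqref{hbound}. Adding them gives $\Delta(k)\ge0.067x>0$, which completes the
proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{all}}\label{sec5}

For $k\le1$, Theorem \ref{main} and \eqref{hbound} give $\kappa(k)\ge1/2$, which
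is enough. So let $k>1$. Lemma \ref{trace} is no longer available, and we use a
partial fraction expansion of $1/\zeta$ in its place.

Fix $b>0$ and put $\alpha=b/L$. For $T_1\le t\le T_2$, let
$z=\frac12+\alpha+it$ and $z^*=\frac12-\alpha+it$. Choose good heights
$T_0=T_1/2+O(1)$ and $T_3\in[T-1,T]$, and integrate
\[
\frac{1-X^{z^*-s}}{\zeta(s)(s-z)(s-z^*)}
\]
around the rectangle $-\frac12\le\Re s\le\frac32$, $T_0\le\Im s\le T_3$. There
is no pole at $z^*$. On both vertical edges $(1-X^{z^*-s})/\zeta(s)\ll1$. On the
horizontal edges the integrand is $O(XT^{\epsilon-2})$. So the integral is
$O(1)$, and the residue theorem gives
\[
\frac{1-e^{-2\theta b}}{2\alpha|\zeta(z)|}\le(1+e^{-\theta b})
\sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)||z-\rho|^2}+O(1).
\]
Put $P_\gamma(t)=2\alpha/|z-\rho|^2$, so that
$\int_{\mathbb R}P_\gamma(t)\,dt=2\pi$. The last inequality becomes
\[
\frac{1-e^{-\theta b}}{|\zeta(z)|}
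\le\sum_{0<\gamma\le T}\frac{P_\gamma(t)}{|\zeta'(\rho)|}+O\Big(\frac1L\Big).
\]
Let $D=|1+\frac2L\frac{\zeta'}\zeta(z)|$. By \eqref{positive} we have
$1+\sum_\gamma P_\gamma(t)\le LD$. Take $c=2$ and $m=k-\frac12$ in \eqref{FE},
so that $|F(z)|^{1/k}=|\zeta(z)|^{-1}D^{1/(2k)-1}$. H\"older's inequality gives
\[
(1-e^{-\theta b})|F(z)|^{1/k}\le
\Big(L^{2k-1}\sum_{0<\gamma\le T}\frac{P_\gamma(t)}{|\zeta'(\rho)|^{2k}}\Big)^{1/(2k)}
+O\big(L^{-1/(2k)}\big).
\]
Averaging over $t$ with Minkowski's inequality, we obtain
\[
(1-e^{-\theta b})\big\langle|F(z)|^2\big\rangle^{1/(2k)}\le\mc J_k^{1/(2k)}+o(1).
\]
Proposition \ref{square} now shows, on letting $\theta\to1$, that
\[
\kappa(k)\ge(1-e^{-b})^{2k}\int_0^1e^{-2bu}E(u)^2\,d\nu(u).
\]

Since $0<m<k^2$, the numbers $(m)_j/(k^2)_j$ are the moments of a beta random
variable $Y$, which has mean $m/k^2$. So for $0\le u\le1$, Jensen's inequality
gives
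\[
E(u)=\mathbb E\,e^{-2kuY}\ge e^{-2+1/k}.
\]
Choose $b=\log(k+1)$. Then $(1-e^{-b})^{2k}\ge e^{-2}$ and
$e^{-2bu}\ge(k+1)^{-2}\ge k^{-2}e^{-2/k}$. Therefore
\[
\kappa(k)\ge\frac{e^{-6}}{k^2\,\Gamma(k^2+1)}\ge\frac{e^{-6}}{\Gamma(k^2+2)},
\]
which proves Theorem \ref{all}.

\end{document}
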